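\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\rk}{rk}

\title[Real zeta functions and the $n/d$-conjecture with coefficients]{Poles of Real Archimedean Zeta Functions and the $n/d$-Conjecture with Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

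\begin{document}

\begin{abstract}
We prove the $n/d$-conjecture with coefficients in an arbitrary Knizhnik--Zamolodchikov connection, of any rank, for every complex hyperplane arrangement and all multiplicities. For real arrangements we determine the set of poles of the archimedean zeta functions of the chambers: every candidate pole coming from a dense edge occurs. Consequently, the real analogs of a question of Shi and Zuo and of a question of Loeser have positive answers for arrangements, with no genericity assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f_1,\dots,f_r$ be pairwise non-proportional linear forms spanning the dual of $\C^n$. Put $H_i=\{f_i=0\}$, and let $f=f_1^{a_1}\cdots f_r^{a_r}$, with $a_i\in\N_{>0}$, have degree $d$. An \emph{edge} is an intersection of one or more of the $H_i$. For an edge $W$ we write
\[
n_W=\operatorname{codim}W,\qquad d_W=\sum_{W\subseteq H_i}a_i .
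\]
The edge is \emph{dense} if the hyperplanes containing it form an indecomposable arrangement in $\C^n/W$.

The $n/d$-conjecture of Budur, Musta\c t\u a and Teitler \cite{BMT} says that $-n/d$ is a root of the $b$-function $b_f(s)$ when the origin is dense. It implies the strong monodromy conjecture for arrangements. After the cases treated in \cite{BSY} and \cite{Wal}, Shi and Zuo \cite{SZ} proved it for generic multiplicities $a_i$. They did so by showing that $-n/d$ is then a pole of the complex zeta function $\int_{\C^n}|f|^{2s}\varphi$, and they asked whether this pole exists for all multiplicities.

The $n/d$-conjecture is now a theorem of Davis and Yang \cite{DY} and of Wu \cite{Wu}. The question about poles has a negative answer, as pointed out in \cite{DY}. More generally, Loeser \cite{Loe} asked whether the poles of the complex zeta function of a polynomial are exactly the numbers $s_0-m$ with $b_f(s_0)=0$ and $m\in\N$. This fails as well \cite{DLY}, although it holds up to finitely many explicit exceptions \cite{LY}.

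We show that over the real numbers, chamber by chamber, an arrangement has no exceptions at all. The argument is insensitive to coefficients, so we work in the following setting.

\begin{definition}
Let $V\ne0$ be a finite-dimensional complex vector space. A \emph{Knizhnik--Zamolodchikov (KZ) connection} is given by a form
\[
\Omega=\sum_{i=1}^rA_i\frac{\dd f_i}{f_i},\qquad A_i\in\operatorname{End}(V),\qquad \Omega\wedge\Omega=0 .
\]
The Weyl algebra $\mathscr D$ acts on $\C[z,1/f,s]\otimes V\cdot f^s$, a vector field $\theta$ acting as $\theta+\langle\theta,\Omega+s\,\dd f/f\rangle$. The \emph{$b$-function} $b_{f,\Omega}(s)$ is the monic polynomial of least degree with
\begin{equation}\label{eq:b}
b_{f,\Omega}(s)\,Vf^s\subseteq\mathscr D[s]\cdot(fVf^s).
\end{equation}
\end{definition}

This polynomial exists by holonomicity \cite{Ber,Kas}. For $V=\C$ and $\Omega=0$ it is $b_f(s)$. For an edge $W$ and $k\in\N$, put
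\[
A_W=\sum_{W\subseteq H_i}A_i,\qquad \rho_{W,k}(s)=(d_Ws+n_W+k)\,\mathrm{Id}_V+A_W .
\]
Each eigenvalue $\lambda$ of $A_W$ gives a pole of $\rho_{W,k}(s)^{-1}$, whose order is the size of the largest Jordan block for $\lambda$. The \emph{candidate poles} form the set
\[
\cP=\Big\{-\frac{n_W+k+\lambda}{d_W}\ \Big|\ W\text{ dense},\ k\in\N,\ \lambda\text{ an eigenvalue of }A_W\Big\}.
\]
Our first result is the $n/d$-conjecture with coefficients.

\begin{theorem}\label{thm:b}
Let the arrangement, the multiplicities and the KZ connection be arbitrary.

\noindent(a) For every dense edge $W$ and every $0\le k<d_W$, the matrix $b_{f,\Omega}(s)\,\rho_{W,k}(s)^{-1}$ has polynomial entries. That is, $-(n_W+k+\lambda)/d_W$ is a root of $b_{f,\Omega}(s)$ for every eigenvalue $\lambda$ of $A_W$, of multiplicity at least the size of any Jordan block for $\lambda$.

\noindent(b) Every root of $b_{f,\Omega}(s)$ lies in $\cP$.
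\end{theorem}

No unitarity, semisimplicity or non-resonance is assumed. For trivial coefficients and a dense origin, part (a) gives the roots $-j/d$ for $n\le j\le n+d-1$. The range $n\le j\le d-1$ is \cite[Theorems 1.3 and 1.4]{DY}.

Now suppose that the $f_i$ have real coefficients. A \emph{chamber} is a connected component $C$ of $\mathbb R^n\setminus\{f=0\}$. On each chamber choose a solution $\Psi_C:C\to\mathrm{GL}(V)$ of $\dd\Psi_C=\Psi_C\,\Omega$. The \emph{archimedean zeta function} of $C$ is the meromorphic continuation of
\[
Z_C(s,\varphi)=\int_C|f|^s\,\Psi_C\,\varphi\,\dd z,\qquad \varphi\in C_c^\infty(\mathbb R^n),\quad \operatorname{Re}s\gg0 .
\]

\begin{theorem}\label{thm:real}
Let the arrangement be real, with arbitrary multiplicities and an arbitrary KZ connection. The set of poles of the functions $Z_C(s,\varphi)$, as $C$ and $\varphi$ vary, is exactly $\cP$. Moreover, if $W$ is dense and $\rho_{W,k}(s)^{-1}$ has a pole of order $m$ at $s_0$, then some $Z_C(s,\varphi)$ has a pole of order at least $m$ at $s_0$.
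\end{theorem}

Together the two theorems give the equality that Loeser asked for.

\begin{corollary}\label{cor:loeser}
For a real arrangement,
\[
\bigcup_{C,\varphi}\{\text{poles of }Z_C(s,\varphi)\}=\{s_0-m\mid b_{f,\Omega}(s_0)=0,\ m\in\N\}.
\]
\end{corollary}

With trivial coefficients we obtain the real form of the question of Shi and Zuo.

\begin{corollary}\label{cor:nd}
Let the arrangement be real and indecomposable. For all multiplicities and every integer $j\ge n$, there are $e_1,\dots,e_r\in\{0,1\}$ and $\varphi\in C_c^\infty(\mathbb R^n)$ such that $-j/d$ is a pole of
\[
\int_{\mathbb R^n}|f|^s\prod_{i=1}^r\operatorname{sgn}(f_i)^{e_i}\,\varphi\,\dd z .
\]
\end{corollary}

\begin{example}
Consider the classical KZ connection. The hyperplanes are $z_i=z_j$ in $\C^N/\C(1,\dots,1)$. The space $V=V_1\otimes\dots\otimes V_N$ is a tensor product of irreducible representations of a simple Lie algebra, and $\kappa A_{ij}$ is the Casimir tensor acting in the factors $i$ and $j$. The dense edges correspond to the subsets $I$ with $|I|\ge2$. Write $c(M)$ for the Casimir eigenvalue of an irreducible representation $M$. For every $\kappa\ne0$, the poles of the chamber integrals are exactly the numbers
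\[
-\frac1{d_I}\Big(|I|-1+k+\frac{c(M)-\sum_{i\in I}c(V_i)}{2\kappa}\Big),
\]
where $k\in\N$ and $M$ is an irreducible summand of $\bigotimes_{i\in I}V_i$.
\end{example}

These results have two limitations. We determine the set of poles, but give only a lower bound for their orders. We also obtain no new case of the monodromy conjecture itself.

The proof adds a generic affine hyperplane and studies lattices in the twisted de Rham cohomology of the complement as $s$ varies. A logarithmic Akizuki--Nakano theorem shows that the volume form does not lie in a certain lattice. The vanishing concerns only coherent cohomology, which is why the connection may be arbitrary. Both a missing root and a missing pole would force the volume form into that lattice.

Several ingredients come from earlier work. The use of Akizuki--Nakano vanishing to show that a twisted form is not exact goes back to Esnault and Viehweg \cite{EV87}. Budur, Shi and Zuo \cite{BSZ} recently used it to obtain roots of $b_f(s)$ from log canonical models, and our perturbation of the log canonical class is analogous to theirs. The point of the matroid polytope in Lemma~\ref{lem:vanishing} plays the role of the good tuple of \cite{SZ}. Flatness in $s$ is a central theme of \cite{DY}. The pairing of forms with bounded chambers is classical, see \cite{Var}.

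Section~\ref{sec:prelim} fixes a compactification and shows that all roots and poles lie in $\cP$. Section~\ref{sec:lattice} introduces the lattices and proves Theorem~\ref{thm:b}. Section~\ref{sec:real} proves Theorem~\ref{thm:real} and the corollaries.

\begin{notation}
(1) $\N$ contains $0$. (2) $\dd z$ denotes $\dd z_1\wedge\dots\wedge\dd z_n$, or the Lebesgue measure on $\mathbb R^n$. (3) $\xi$ is a fixed linear form that vanishes identically on no edge of positive dimension. It is chosen real when the arrangement is real. (4) $U=\C^n\setminus\{f\cdot(1-\xi)=0\}$. (5) Sheaves and cohomology are algebraic.
\end{notation}

\section{Preliminary}\label{sec:prelim}

\subsection{Hyperplane arrangement and compactification}\label{sub:comp}
The variety $U$ is the complement in $\mathbb P^n$ of the hyperplanes defined by
\[
S=\{f_1,\dots,f_r,\ z_0,\ z_0-\xi\}.
\]
Let $M$ be the matroid of rank $n+1$ on $S$. We identify an edge $W$ with the flat $\{f_i\mid W\subseteq H_i\}$. Then $W$ is dense if and only if the restriction $M|W$ is connected.

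By the choice of $\xi$, a subset of $\{f_1,\dots,f_r\}$ has $\xi$ in its span only if it has rank $n$. Hence the circuits of $M$ that meet $\{z_0,z_0-\xi\}$ are exactly the sets $B\cup\{z_0,z_0-\xi\}$, where $B$ is a basis chosen among the $f_i$. This has three consequences.
\begin{itemize}
\item $M$ is connected.
\item The contraction $M/W$ is connected for every edge $W$, by the same argument applied to the restrictions of the forms to $W$.
\item The nonempty proper connected flats of $M$ are the dense edges, $\{z_0\}$ and $\{z_0-\xi\}$.
\end{itemize}

Let $Y\to\mathbb P^n$ be the wonderful model \cite{DP} obtained by blowing up these flats in order of increasing dimension. It is smooth and projective. The boundary $D=Y\setminus U$ has simple normal crossings, with one component $D_F$ for each nonempty proper connected flat $F$. We write $E_W$ for the component of a dense edge $W$, and $H$ and $H_\infty$ for the components over $\{\xi=1\}$ and over infinity.

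The variety $Y$ is covered by charts whose coordinates are ratios of elements of $S$, and in which $D$ is the union of the coordinate hyperplanes \cite{DP}. So $\Omega_Y^1(\log D)$ is generated by global sections, and $K_Y+D$ is nef. We set
\[
\Delta=\operatorname{div}(\dd z)+D\ \sim\ K_Y+D .
\]
The coefficient of $E_W$ in $\Delta$ is $n_W$.

We will use the following form of the logarithmic Akizuki--Nakano theorem.

\begin{theorem}[\cite{AMPW}]\label{thm:AN}
Let $X$ be a smooth complex projective variety, $B=\sum B_i$ a simple normal crossings divisor and $\mathcal L$ a line bundle. Suppose that $\mathcal L-\sum\varepsilon_iB_i$ is ample for some rational numbers $0\le\varepsilon_i<1$. Then
\[
H^q(X,\Omega_X^p(\log B)\otimes\mathcal L^{-1})=0\qquad\text{for }p+q<\dim X .
\]
\end{theorem}

\subsection{$b$-function}

\begin{lemma}\label{lem:roots}
Every root of $b_{f,\Omega}(s)$ lies in $\cP$.
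\end{lemma}

\begin{proof}
Let $s_0$ be a root. The polynomial $b_{f,\Omega}$ is the minimal polynomial of $s$ on $\mathscr D[s]Vf^s/\mathscr D[s]fVf^s$, so the cokernel $Q$ of $s-s_0$ on this module is nonzero. Let $Q_0\subseteq Q$ be the image of $\C[z]\otimes V$. It generates $Q$ over $\mathscr D$. Thus $Q_0$ and $Q$ have the same support, which is a nonempty subset of $\{f=0\}$.

Let $x$ be a point of the support and $W$ the smallest edge through $x$. Near $x$, the constant vector fields tangent to $W$ preserve $Q_0$, and hence its annihilator. So the support contains $W$. It follows that the support is a union of edges.

Now take $W$ to be an irreducible component of the support and $x$ a general point of $W$. Choose linear coordinates in which the forms vanishing on $W$ split into indecomposable blocks in disjoint sets of variables. Let $z_1,\dots,z_m$ be the variables of one block. Then $W'=\{z_1=\dots=z_m=0\}$ is a dense edge containing $W$, with $n_{W'}=m$.

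Put $\theta=\sum_{i\le m}z_i\partial_{z_i}$. The stalk $Q_x$ is supported on $W'$. By Kashiwara's equivalence, $\theta$ is diagonalizable on $Q_x$ with eigenvalues in $-m-\N$. On the other hand, $\theta$ preserves $Q_{0,x}$ and $\mathfrak m_xQ_{0,x}$. The space $Q_{0,x}/\mathfrak m_xQ_{0,x}$ is a nonzero quotient of $V$, on which the action of $\theta$ is induced by $d_{W'}s_0+A_{W'}$. Therefore $d_{W'}s_0+\lambda=-n_{W'}-k$ for some eigenvalue $\lambda$ of $A_{W'}$ and some $k\in\N$.
\end{proof}

\subsection{Archimedean zeta function}\label{sub:zeta}
In this subsection the arrangement is real. Call a chamber $C$ \emph{positive} if $C^\flat=C\cap\{\xi<1\}$ is bounded. The sets $C^\flat$, for $C$ positive, are the bounded components of $U(\mathbb R)$.

\begin{lemma}\label{lem:cont}
(1) $Z_C(s,\varphi)$ converges for $\operatorname{Re}s\gg0$ and extends meromorphically to $\C$, with poles in $\cP$.

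\noindent(2) Given $s_0$, there is an $N$ such that the continuation to $\operatorname{Re}s>\operatorname{Re}s_0-1$ exists for all compactly supported $\varphi$ of class $C^N$. For $\varphi$ supported in a fixed compact set, the Laurent coefficients at $s_0$ are continuous in the $C^N$-norm.

\noindent(3) For a positive chamber $C$ and a regular function $\phi:U\to V$, the integral
\[
\int_{C^\flat}|f|^s(1-\xi)^t\,\Psi_C\,\phi\,\dd z
\]
extends meromorphically to $(s,t)\in\C^2$. Its polar components have the form $\{s=\mathrm{const}\}$ or $\{t=j\}$ with $j\in\Z$.
\end{lemma}

\begin{proof}
Pull back to $Y(\mathbb R)$ and use a partition of unity. We are reduced to integrals over a region $\{y_1,\dots,y_m>0\}$ of a chart in which $D=\{y_1\cdots y_m=0\}$. Write
\[
|f|^s\,\Psi_C\,\dd z=\Phi\,\dd\mu,\qquad \dd\mu=\frac{\dd y}{y_1\cdots y_m}.
\]
Each $f_j$ is a monomial times a unit. So if $y_i$ defines $E_W$, then
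\[
y_i\partial_{y_i}\Phi=\Phi\cdot\big(\rho_{W,0}(s)+y_iM_i\big),
\]
where $M_i$ is a matrix that is analytic in $y$ and affine in $s$. By Gronwall's inequality, $\Psi_C$ has polynomial growth along $D$. This gives convergence for $\operatorname{Re}s\gg0$.

For a compactly supported $V$-valued function $\phi$ and a multi-index $\kappa$, integration by parts gives
\[
\int\Phi\,y^\kappa\phi\,\dd\mu=-\int\Phi\,y^\kappa y_i\,(\partial_{y_i}+M_i)\big(\rho_{W,\kappa_i}(s)^{-1}\phi\big)\,\dd\mu .
\]
After finitely many such steps the integral converges on any prescribed right half-plane. The only denominators introduced are the $\det\rho_{W,k}(s)$ with $k\in\N$, and only finitely many derivatives of $\phi$ are used. This proves (1) and (2).

For (3), the closure of $C^\flat$ in $Y$ does not meet $H_\infty$. We apply the same argument, allowing negative $\kappa_i$. Along $H$ the denominators are $t+j$ with $j\in\Z$.
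\end{proof}

\section{Variation of logarithmic lattices}\label{sec:lattice}

Fix $s_0\in\C$. Let $R$ be the localization of $\C[s]$ at $(s-s_0)$, let $K=\C(s)$, and put $V_R=V\otimes R$. Fix $t\in\C$ such that
\begin{equation}\label{eq:t}
t\notin\Z,\qquad t+ds_0+\textstyle\sum_iA_i\ \text{ has no integer eigenvalue}.
\end{equation}
This excludes only countably many values of $t$. On $U$ we consider the flat connection
\[
\nabla=\dd+\Omega+s\,\frac{\dd f}{f}+t\,\frac{\dd(1-\xi)}{1-\xi}.
\]
It is logarithmic along $D$. Its residues along $E_W$, $H$ and $H_\infty$ are $d_Ws+A_W$, $t$ and $-t-ds-\sum_iA_i$, respectively.

\subsection{Definition and vanishing}
For a divisor $L$ supported on $D$, consider the complex
\[
\cC(L)=\big(\Omega_Y^\bullet(\log D)(-L)\otimes_\C V_R,\ \nabla\big).
\]
Let $D_F$ be a component of $D$ with local equation $y$. Contraction with $y\partial_y$ defines an $\cO_Y$-linear operator $\iota$ on $\cC(L)/\cC(L+D_F)$, independent of the coordinates. Cartan's formula gives
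\begin{equation}\label{eq:cartan}
\nabla\iota+\iota\nabla=\rho,\qquad \rho=\operatorname{Res}_{D_F}\nabla+\operatorname{coeff}_{D_F}L\ \in\operatorname{End}(V_R).
\end{equation}
In particular, $\rho$ is a null-homotopic endomorphism of this quotient complex. If $\rho$ is invertible, the quotient is acyclic. This is the standard argument of \cite{Del,EV86}.

By \eqref{eq:t}, $\rho$ is invertible over $R$ when $D_F$ is $H$ or $H_\infty$. It is invertible over $K$ for every component. Passing to the limit over poles of increasing order, and using that $U$ is affine, we obtain for every $L$
\begin{equation}\label{eq:generic}
\HH^i(Y,\cC(L))\otimes_RK=H^i\big(\Gamma(U,\Omega_U^\bullet)\otimes V\otimes K,\ \nabla\big).
\end{equation}
Let $\mathcal H$ denote this $K$-vector space for $i=n$. It is the space of top forms modulo exact forms, and we write $[\phi\,\dd z]$ for the class of $\phi\,\dd z$.

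\begin{definition}
The \emph{lattice} $\Lambda(L)$ is the image of $\HH^n(Y,\cC(L))$ in $\mathcal H$.
\end{definition}

The $R$-module $\Lambda(L)$ does not depend on the coefficients of $H$ and $H_\infty$ in $L$. Hence, for $\phi\in\cO(U)\otimes V_R$,
\begin{equation}\label{eq:member}
\operatorname{ord}_{E_W}\phi+n_W\ge\operatorname{coeff}_{E_W}L\ \text{ for all dense }W\quad\Longrightarrow\quad[\phi\,\dd z]\in\Lambda(L).
\end{equation}

\begin{lemma}\label{lem:vanishing}
Let $W$ be a dense edge. Put $E=E_W$, $D'=(D-E)|_E$ and $\mathcal L=\cO_Y(K_Y+D)$. Then

\noindent(1) $H^q(Y,\Omega_Y^p(\log D)\otimes\mathcal L^{-1})=0$ for $p+q<n$;

\noindent(2) $H^q(E,\Omega_E^p(\log D')\otimes\mathcal L^{-1}|_E)=0$ for $p+q<n-1$.
\end{lemma}

\begin{proof}
For $u\in\mathbb R^S$ and $F\subseteq S$, write $u(F)=\sum_{j\in F}u_j$. The base polytope of $M$ is defined by $u(S)=n+1$ and $u(F)\le\rk F$ for all $F$. The dimension of the base polytope of a matroid is the number of elements minus the number of connected components. The face $u(W)=\rk W$ is the base polytope of $M|W\oplus M/W$. See \cite{FS} for these facts.

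By Subsection~\ref{sub:comp}, both $M|W$ and $M/W$ are connected. So this face has dimension $|S|-2$. Choose a rational point $u$ in its relative interior. We claim that
\[
u(F)<\rk F\qquad\text{for all }F\notin\{\varnothing,W,S\}.
\]
Indeed, equality at $u$ forces equality on the whole face. The indicator vector of $F$ is then a linear combination of those of $W$ and $S$, so $F=S\setminus W$. This gives $\rk W+\rk(S\setminus W)=\rk S$, contradicting the connectedness of $M$.

Let $h$ be the pullback of the hyperplane class. We have $K_Y+D\sim-(n+1)h+\sum_F(\rk F)D_F$, and $h\sim\sum_{F\ni j}D_F$ for each $j\in S$. Therefore
\[
K_Y+D\ \sim_{\mathbb Q}\ \Gamma:=\sum_F\big(\rk F-u(F)\big)D_F .
\]
The coefficient of $E$ in $\Gamma$ is zero, and all the other coefficients are positive.

Since $\operatorname{Pic}U=0$, there is an ample divisor $G$ supported on $D$. After subtracting a multiple of $\operatorname{div}(f_i/z_0)$ with $W\subseteq H_i$, we may assume that $E$ has coefficient zero in $G$. For a small rational $\delta>0$, the divisor $\delta\Gamma-\delta^2G$ has coefficient zero along $E$ and coefficients in $(0,1)$ along the other components of $D$. Moreover,
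\[
K_Y+D-(\delta\Gamma-\delta^2G)\ \sim_{\mathbb Q}\ (1-\delta)(K_Y+D)+\delta^2G
\]
is ample, since $K_Y+D$ is nef. Theorem~\ref{thm:AN}, applied on $Y$ and on $E$, gives (1) and (2).
\end{proof}

\subsection{Survival of the volume form and the $n/d$-conjecture with coefficients}
The next proposition locates the volume form among the lattices. Both main theorems follow from it.

\begin{proposition}\label{prop:key}
Let $W$ be a dense edge and $g=\prod_if_i^{k_i}$ with $k_i\in\N$. Put $k=\sum_{W\subseteq H_i}k_i$ and $L=\Delta+\operatorname{div}(g)$. If $w\in V_R$ satisfies
\[
[g\,w\,\dd z]\in\Lambda(L+E_W),
\]
then $w\in\rho_{W,k}(s)V_R$.
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:vanishing} and put $\rho=\rho_{W,k}(s)$. We have $\cO_Y(L)\simeq\mathcal L$, and $g\,\dd z$ is a nowhere vanishing section of $\Omega_Y^n(\log D)(-L)$.

\smallskip
\noindent\textit{Step 1: Restriction to $E$.}
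By Lemma~\ref{lem:vanishing}(1), the terms of the spectral sequence
\[
E_1^{p,q}=H^q\big(Y,\Omega_Y^p(\log D)(-L)\big)\otimes V\ \Longrightarrow\ \HH^{p+q}\big(Y,\cC(L)/(s-s_0)\big)
\]
vanish in total degree $n-1$. So $s-s_0$ is injective on $\HH^n(Y,\cC(L))$, and this module embeds in $\mathcal H$.

The hypothesis therefore says that the class of $g\,w\,\dd z$ in $\HH^n(Y,\cC(L))$ comes from $\HH^n(Y,\cC(L+E))$. Its image in $\HH^n(Y,\mathcal Q)$ is then zero, where $\mathcal Q=\cC(L)/\cC(L+E)$.

\smallskip
\noindent\textit{Step 2: The residue along $E$.}
The coefficient of $E$ in $L$ is $n_W+k$. So the operator in \eqref{eq:cartan} is $\rho_{W,k}(s)$, and $\overline{\mathcal Q}=\mathcal Q/\rho\mathcal Q$ is a complex on which $\nabla$ and $\iota$ anticommute. Hence $\ker\iota$ is a subcomplex of $\overline{\mathcal Q}$.

Put $\mathcal R=\overline{\mathcal Q}/\ker\iota$ and $\overline V=V_R/\rho V_R$. The Poincar\'e residue identifies
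\[
\mathcal R^{p+1}=\Omega_E^p(\log D')\otimes\cO_Y(-L)|_E\otimes_\C\overline V .
\]
By Lemma~\ref{lem:vanishing}(2), $H^q(E,\mathcal R^j)=0$ whenever $j+q=n-1$. So no nonzero differential enters $H^0(E,\mathcal R^n)$ in the spectral sequence of $\mathcal R$, and the map
\[
H^0(E,\mathcal R^n)\longrightarrow\HH^n(E,\mathcal R)
\]
is injective.

The image of $g\,w\,\dd z$ in $H^0(E,\mathcal R^n)$ is a nowhere vanishing section of a line bundle tensored with the class $\overline w\in\overline V$. By Step 1 it maps to zero in $\HH^n(E,\mathcal R)$. Hence $\overline w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Part (b) is Lemma~\ref{lem:roots}.

For (a), choose integers $0\le k_i\le a_i$ with $\sum_{W\subseteq H_i}k_i=k$, and let $g$ and $L$ be as in Proposition~\ref{prop:key}. Fix any $s_0$, and choose $t$ satisfying \eqref{eq:t}.

Let $B=\C[z,s,(1-\xi)^{-1}]$ and $\xi_j=\partial\xi/\partial z_j$. We regard elements $m\in\C[z,1/f,s]\otimes V\cdot f^s$ as $V_R$-valued functions by dropping the symbol $f^s$. For $\phi\in B$, applying $\nabla$ to the contraction of $\phi\,m\,\dd z$ with $\partial_{z_j}$ shows that
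\[
[\phi\,(\partial_{z_j}\cdot m)\,\dd z]=-\Big[\Big(\frac{\partial\phi}{\partial z_j}-\frac{t\,\xi_j\,\phi}{1-\xi}\Big)m\,\dd z\Big]\qquad\text{in }\mathcal H .
\]
The coefficient on the right again belongs to $B$. Applying this repeatedly to \eqref{eq:b}, we find that for each $v\in V$ the class $[g\,b_{f,\Omega}(s)v\,\dd z]$ is a sum of classes $[\phi f v'\,\dd z]$ with $\phi\in B$ and $v'\in V$.

Since $g$ divides $f$, the order of $\phi f$ along every $E_{W'}$ is at least that of $g$. Along $E_W$ it is at least $d_W\ge k+1$. By \eqref{eq:member}, all these classes lie in $\Lambda(L+E_W)$. Proposition~\ref{prop:key} now gives
\[
b_{f,\Omega}(s)V\subseteq\rho_{W,k}(s)V_R .
\]
So the rational matrix $b_{f,\Omega}(s)\rho_{W,k}(s)^{-1}$ has no pole at $s_0$. Since $s_0$ was arbitrary, its entries are polynomials.
\end{proof}

\section{Real case}\label{sec:real}

Suppose that the arrangement is real, and keep the notation of Section~\ref{sec:lattice}. For a positive chamber $C$, Lemma~\ref{lem:cont}(3) defines a meromorphic function of $s$,
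\[
I_C(\phi\,\dd z)=\int_{C^\flat}|f|^s(1-\xi)^t\,\Psi_C\,\phi\,\dd z .
\]
We extend $I_C$ linearly over $K$.

For a $V$-valued $(n-1)$-form $\eta$ regular on $U$, we have on $C^\flat$
\[
|f|^s(1-\xi)^t\,\Psi_C\,\nabla\eta=\dd\big(|f|^s(1-\xi)^t\,\Psi_C\,\eta\big).
\]
By Stokes' theorem, $I_C(\nabla\eta)=0$ when $\operatorname{Re}s$ and $\operatorname{Re}t$ are large. By continuation in $(s,t)$ this also holds for our fixed $t$. So $I_C$ is defined on $\mathcal H$.

\begin{lemma}\label{lem:dim}
Let $\beta$ be the number of positive chambers. Then $\dim_K\mathcal H=\beta\dim V$.
\end{lemma}

\begin{proof}
The spaces \eqref{eq:generic} vanish for $i>n$. They vanish for $i<n$ by Lemma~\ref{lem:vanishing}(1), on taking $L=\Delta$. Taking $L=0$ instead, their Euler characteristic is
\[
\dim V\cdot\sum_p(-1)^p\chi\big(Y,\Omega_Y^p(\log D)\big)=\dim V\cdot\chi(U).
\]
The number $(-1)^n\chi(U)$ is the number of bounded components of $U(\mathbb R)$, by \cite{OS} and \cite{Zas}. This number is $\beta$.
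\end{proof}

\begin{proposition}\label{prop:detect}
Let $\eta\in\mathcal H$. If $I_C(\eta)$ is holomorphic at $s_0$ for every positive chamber $C$, then $\eta\in\Lambda(L)$ for every $L$.
\end{proposition}

\begin{proof}
Fix $L$. For a large integer $m$, consider the forms
\[
\big(f\cdot(1-\xi)\big)^m\,p\,v\,\dd z,\qquad p\in\C[z],\ v\in V .
\]
Their classes lie in $\Lambda(L)$ by \eqref{eq:member}. Their integrals $I_C$ converge absolutely and are holomorphic near $s_0$.

We claim that the values at $s_0$ of the vectors $(I_C)_C$, over all these forms, span $V^\beta$. Suppose that covectors $\lambda_C\in V^*$ annihilate them. For each $v$, consider the function equal to
\[
|f|^{s_0}f^m(1-\xi)^{t+m}\,\lambda_C(\Psi_Cv)
\]
on $C^\flat$ for each positive $C$, and to zero elsewhere. It is integrable, has compact support, and is orthogonal to all polynomials. By the Weierstrass approximation theorem it vanishes almost everywhere. The sets $C^\flat$ are disjoint and each $\Psi_C$ is invertible, so every $\lambda_C$ is zero. This proves the claim.

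Choose $\beta\dim V$ of these forms, with classes $\eta_j$, whose matrix of integrals is invertible at $s_0$. The $\eta_j$ are linearly independent over $K$, so they form a basis of $\mathcal H$ by Lemma~\ref{lem:dim}. Write $\eta=\sum_jc_j(s)\eta_j$ with $c_j\in K$. Applying the $I_C$ and inverting the matrix shows that each $c_j$ is holomorphic at $s_0$. Thus $c_j\in R$ and $\eta\in\Lambda(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
All poles lie in $\cP$ by Lemma~\ref{lem:cont}(1). Conversely, fix $s_0$, and let $m\in\N$ be such that $(s-s_0)^mZ_C(s,\varphi)$ is holomorphic at $s_0$ for all $C$ and all smooth $\varphi$. It suffices to prove that $(s-s_0)^m\rho_{W,k}(s)^{-1}$ is holomorphic at $s_0$ for every dense edge $W$ and every $k\in\N$.

By Lemma~\ref{lem:cont}(2) and approximation, the assumption also holds for compactly supported $\varphi$ of class $C^N$, for some $N$. Choose $t$ satisfying \eqref{eq:t} with $\operatorname{Re}t>N$. Choose $i$ with $W\subseteq H_i$ and put $g=f_i^k$. Let $\chi$ be a smooth cutoff function equal to $1$ on $C^\flat$ for every positive $C$. Then
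\[
\varphi=\chi\,g\,(1-\xi)_+^t
\]
is of class $C^N$. For every positive $C$ and every $v\in V$ we have $Z_C(s,\varphi)v=I_C(g\,v\,\dd z)$. This holds for $\operatorname{Re}s\gg0$, and hence after continuation.

So the class $[g\,(s-s_0)^mv\,\dd z]$ satisfies the hypothesis of Proposition~\ref{prop:detect}. It therefore lies in $\Lambda(\Delta+\operatorname{div}(g)+E_W)$. Proposition~\ref{prop:key} gives $(s-s_0)^mv\in\rho_{W,k}(s)V_R$ for every $v\in V$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loeser}]
The set $\cP$ is stable under subtracting $1$, which amounts to replacing $k$ by $k+d_W$. By Theorem~\ref{thm:b}(b), it contains the right-hand side. Reducing $k$ modulo $d_W$ and applying Theorem~\ref{thm:b}(a) gives the reverse inclusion. The left-hand side equals $\cP$ by Theorem~\ref{thm:real}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nd}]
The origin is dense. By Theorem~\ref{thm:real} with $V=\C$ and $\Omega=0$, the number $-j/d$ is a pole of some $Z_C(s,\varphi)$. Let $\sigma_i$ be the sign of $f_i$ on $C$. Away from $\{f=0\}$, the indicator function of $C$ is $2^{-r}\prod_i(1+\sigma_i\operatorname{sgn}f_i)$. Expanding this product writes $Z_C(s,\varphi)$ as a linear combination of the integrals in the statement. At least one of them has a pole at $-j/d$.
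\end{proof}

\end{document}
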